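\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}

\title{The Capacity of Coded Radio Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Coded Radio Network Model of Bender, Gilbert, Kuhn, Kuszmaul, and
M\'edard, a base station can make use of any slot in which at most $\kappa$
packets are sent. Their backoff protocol has throughput $1-5/\ln\kappa$ against
adversarial arrivals. When arrivals are limited over windows of $w$ slots, its
latency is $O(\sqrt{\kappa}\,w\ln^3 w)$.

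We show that the best possible throughput in this model is
\[
1-\frac{1+O(1/\kappa)}{e\,(\kappa-1)!}.
\]
Our protocol and our impossibility result agree up to an additive
$O(1/((\kappa-2)!)^2)$, and the protocol has latency $2w$. It relies on very
long decoding windows. We also give a simple protocol whose decoding windows
have at most $\kappa$ slots, with throughput $1-e^{-\kappa/e+o(\kappa)}$ and
latency $2w$. This exponent is optimal for short windows. If every decoding
window must be a solvable linear system, the optimal throughput is
$1-e^{-\Theta(\kappa)}$.
\end{abstract}

\section{Introduction}

A \defn{backoff protocol} lets devices that know nothing about one another share
a communication channel. On the classical channel, a slot is useful only if a
single device transmits in it. A constant fraction of the slots is then
necessarily lost: under Poisson arrivals, no protocol has throughput above
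$0.568$~\cite{TL87}.

\paragraph{Radios that decode collisions.}
A receiver that can read the sum of several signals can recover colliding
packets from their retransmissions~\cite{GK08}. Bender, Gilbert, Kuhn, Kuszmaul,
and M\'edard~\cite{BGKKM} captured this ability in the \defn{Coded Radio Network
Model}. A slot is useful if it holds between $1$ and $\kappa$ packets, and $j$
useful slots pay for the delivery of $j$ packets. Their main theorem concerns an
adversary that injects at most $(1-5/\ln\kappa)w$ packets in any $w$ consecutive
slots, where $w\ge16\kappa^2$. With high probability in $w$, their Decodable
Backoff Algorithm has backlog at most $2w$ and latency
$O(\sqrt\kappa\,w\ln^3w)$. We know of no later improvement, and of no limit on
throughput in this model other than the trivial limit of $1$.

\paragraph{How much of the channel must be lost?}
A natural guess comes from looking at a single slot. A random sample of a large
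set of packets has roughly Poisson size. The chance that it is empty or larger
than $\kappa$ is at best about $e^{-\kappa/e}$, attained near mean $\kappa/e$.
We show that this is the right answer for protocols with short decoding windows.
In general it is not, and the optimal loss is factorially small.

\paragraph{Results.}
Throughout, $c\ge1$ is an arbitrary constant and $\kappa$ is sufficiently large.
Let
\[
\delta=\frac1{(\kappa-2)!},\qquad
\tau=\Pr[\Poi(1)\ge\kappa-1]=\frac{1+O(1/\kappa)}{e\,(\kappa-1)!}.
\]
We say that a protocol \defn{keeps up} at scale $w$ if, for every slot $t$, each
of the following holds with probability at least $1-w^{-c}$:
\begin{enumerate}
\item[(i)] at most $2w$ packets are in the system at time $t$;
\item[(ii)] every packet that arrives in slot $t$ is delivered within $2w$ slots.
\end{enumerate}
A rate $\lambda$ is \defn{sustainable} if some protocol has backlog $O(w)$ at
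each given time, with probability $1-o(1)$ as $w\to\infty$, whenever at most
$\lambda w$ packets arrive in every $w$ consecutive slots. The \defn{capacity}
is the supremum of the sustainable rates.

\begin{theorem}\label{thm:main}
The capacity of the Coded Radio Network Model is $1-\tau+O(\delta^2)$.
More precisely:
\begin{enumerate}
\item[(a)] If $w\ge(\kappa!)^{200}$ and at most $(1-\tau-5\delta^2)w$ packets
arrive in every $w$ consecutive slots, then the Anchored Backoff Algorithm keeps
up at scale $w$.
\item[(b)] No rate above $1-\tau+2\delta^2$ is sustainable.
\end{enumerate}
\end{theorem}

The protocols do not know $w$, the adversary may be adaptive, and executions may
be arbitrarily long. The latency is optimal up to a factor of $2+o(1)$, since
the adversary may inject its whole allowance at once. The threshold on $w$ in
part (a) is polynomial in $1/\tau$. Our second protocol has no such threshold.

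\begin{theorem}\label{thm:short}
Let $w\ge2$, and suppose that every $w$ consecutive slots receive at most
\[
\big(1-e^{-\kappa/e+2\sqrt\kappa}\big)\,w-4(c+7)\,\kappa^{3/2}\ln w
\]
packets. Then the Tuned Backoff Algorithm keeps up at scale $w$. Each of its
decoding windows consists of $j\le\kappa$ packets broadcasting together for $j$
slots.
\end{theorem}

For every $w\ge16\kappa^2$, this allowance exceeds $(1-5/\ln\kappa)w$. Thus
Theorem~\ref{thm:short} improves both the throughput and the latency
of~\cite{BGKKM} over the entire range of their theorem, using the same kind of
decoding windows.

The model decides what can be decoded by counting slots and packets, and
Theorem~\ref{thm:main}(a) uses this rule to its full extent. Its windows meet
the definition in~\cite{BGKKM}, but they need not be solvable systems of linear
equations. We therefore also study a stricter \defn{matching rule}, which
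demands solvability (Section~\ref{sec:model}). Theorem~\ref{thm:short} holds
under both rules, and the next theorem shows that it is close to optimal under
either restriction.

\begin{theorem}\label{thm:limits}
(a) Protocols whose decoding windows have at most $L$ slots cannot sustain a
rate above $1-e^{-\kappa/e}/(45L\sqrt\kappa)$.
(b) Under the matching rule, no rate above $1-e^{-3\kappa/e}/\kappa^5$ is
sustainable, however long the windows are.
\end{theorem}

We do not determine the $O(\delta^2)$ term in Theorem~\ref{thm:main}, the
capacity for small $\kappa$, or the constant in the exponent under the matching
rule.

The idea behind Theorem~\ref{thm:main} is to find a few \emph{pairs} of packets
without delivering them, and to put one pair in every slot. Such a slot is never
silent, and it never triggers a decoding event by itself. The protocol can then
add new packets at a mean rate of just over one per slot, and a slot is lost
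only when $\kappa-1$ or more new packets land in it. This has probability about
$\tau$. One long decoding window amortizes the cost of finding the pairs. The
proof of part (b) shows that an optimal protocol, too, must place two previously
seen packets in almost every slot.

\paragraph{Other related work.}
Epochs, error epochs, and a potential that measures the distance to a target
contention all come from~\cite{BGKKM}. Our Tuned Backoff Algorithm is a
modification of theirs. Multiplicative control of a broadcast probability goes
back to Hajek and van Loon~\cite{HvL82}; see also Chang, Jin, and
Pettie~\cite{CJP19}. Serving arrivals in closed batches is the blocked access of
tree algorithms~\cite{Cap79,Mas81}. Busy signals, and synchronizing on
consecutive silent slots, are used by Bender, Fineman, Gilbert, and
Young~\cite{BFGY19}.

Pippenger~\cite{Pip81} showed that throughput $1$ can be approached if devices
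learn the exact size of each collision. Goseling, Stefanovi\'c, and
Popovski~\cite{GSP16,GSP17} combine such multiplicity feedback with
physical-layer network coding, and obtain throughput tending to $1$ as the
decoding threshold grows. They consider batch or Poisson arrivals, and their
feedback is not available here. Our impossibility proofs use a helpful genie in
the manner of Molle~\cite{Mol82}. The count of channel histories in
Theorem~\ref{thm:limits}(b) is in the spirit of Pippenger's information bound.

\section{Coded Radio Network Model}\label{sec:model}

We recall the model of~\cite{BGKKM}. Time consists of slots $1,2,\dots$. A slot
is \defn{silent} if no packet broadcasts in it, \defn{good} if between $1$ and
$\kappa$ packets do, and \defn{bad} otherwise.

\begin{definition}
An interval of slots \defn{qualifies} if it starts with a good slot, starts
after the most recent decoding event, and has at least as many good slots as
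there are distinct packets broadcasting in those good slots. A \defn{decoding
event} occurs as soon as a qualifying interval ends. That interval is the
\defn{decoding window}. The packets in its good slots are delivered and leave.
\end{definition}

If several intervals qualify at once, any fixed rule may choose among them. Our
results do not depend on the choice. In each slot, a packet in the system learns
whether the slot was silent, whether a decoding event occurred, and whether it
was itself delivered. Packets know $\kappa$, run the same code, and have private
random bits. They have no identifiers and no global clock. The adversary may
choose arrivals based on the entire past.

The \defn{matching rule} adds one condition for an interval to qualify: its
packets can be matched to distinct good slots in which they broadcast. If each
good slot is a linear equation in its packets, this condition is necessary for
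solvability, and it is sufficient when the coefficients are generic. We use the
matching rule only where we say so.

Under either rule, decoding windows are disjoint, and each delivers at most as
many packets as it has good slots. Decoding events occur only in good slots.
A \defn{singleton} slot, in which exactly one packet broadcasts, always causes a
decoding event.

\section{The Tuned and Anchored Backoff Algorithms}

\paragraph{Admission control.}
Both algorithms serve packets in batches. A new packet is \defn{inactive} and
only listens. It becomes \defn{active} once it has heard two consecutive silent
slots. Active packets obey the \defn{roll-call rule}: after any silent slot,
they all broadcast. Hence two consecutive silent slots occur only when no packet
is active.

Call a slot a \defn{gate} if it and its predecessor are silent, and count slot
$1$ as a gate. Let $g_0=1<g_1<\cdots$ be the gates. \defn{Period} $i$ is the
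interval $[g_i,g_{i+1}-1]$. The packets that arrive in period $i-1$ form the
\defn{batch} that activates at the end of slot $g_i$. They are all delivered
within period $i$. A period with an empty batch has length $1$. Any other period
is two slots longer than the time needed to deliver its batch.

The members of a batch hear the same feedback from their gate onward, so they
can maintain a common state. The two algorithms differ only in how they serve a
batch.

\paragraph{Tuned Backoff.}
This algorithm has a step size $a\in(0,1/4]$. The batch maintains a number $p$,
initially $1$. In an \defn{epoch}, each active packet joins with probability
$\min\{1,p\}$. Those that join broadcast in every slot, until a slot is silent,
a decoding event occurs, or $\kappa$ slots have passed.
\begin{itemize}
\item After a decoding event (a \defn{successful} epoch), $p$ is unchanged.
\item After $\kappa$ slots with no decoding event (an \defn{overfull} epoch),
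set $p\leftarrow pe^{-a}$.
\item After a silent slot (a \defn{silent} epoch), set $p\leftarrow pe^{a}$.
Then run one extra epoch that every active packet joins, and leave $p$ unchanged
after it.
\end{itemize}
A \defn{step} is a regular epoch together with its extra epoch, if it has one.

\paragraph{Anchored Backoff.}
Set
\[
m=(\kappa-2)!=1/\delta,\qquad K=m^3,\qquad R=m^{16},\qquad M=m^{19}.
\]
The batch maintains a probability $p$, initially $1/(2M)$. A \defn{probe} with
probability $x$ is a slot in which each active packet broadcasts independently
with probability $x$. Whenever the previous slot was silent, a roll-call slot is
inserted before the next scheduled slot. The batch repeats the following
\defn{step} until it is empty.
\begin{enumerate}
\item \textbf{Test.} Make one probe with probability $1/M^3$, and then $R$
probes with probability $p$. Let $f$ be the fraction of these $R$ probes that
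are silent. If $f>e^{-(1+2\delta)}$, set
$p\leftarrow\min\{pe^{\delta/2},1/(2M)\}$ and end the step. If
$f<e^{-(1+4\delta)}$, set $p\leftarrow pe^{-\delta/2}$ and end the step.
\item \textbf{Flush.} Probe with probability $p$ until a decoding event occurs.
If $R$ probes do not suffice, end the step.
\item \textbf{Scan.} Each active packet independently joins at most one of $R$
\defn{cells} and $M$ \defn{groups} $G_1,\dots,G_M$. It picks each cell with
probability $p/m^6$ and each group with probability $p$; these probabilities sum
to at most $2Mp\le1$. The cells broadcast in order, for one slot each. The first
$K$ cells whose slot is neither silent nor a decoding event are the
\defn{anchors} $A_1,\dots,A_K$. Stop at the first decoding event after $A_K$ is
found. If the cells run out first, end the step.
\item \textbf{Cycle.} For $i=1,2,\dots,(1+8\delta)M$, the packets of
$A_i\cup G_i$ broadcast. Anchors are indexed modulo $K$ and groups modulo $M$.
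Stop if a decoding event occurs.
\end{enumerate}
Including roll calls, the first three stages take at most $7R$ slots, and the
whole step takes at most $3M$.

\paragraph{Algorithm highlights.}
Tuned Backoff is never told its best contention. Silent and overfull epochs
balance near $\kappa/e$, and the small step size keeps the contention there. In
Anchored Backoff, the cells are so sparse that every anchor is almost certainly
a pair. The anchors prevent short intervals of the cycle from qualifying, and
the slight surplus of new packets does the same for long intervals. A decoding
event therefore occurs only when the whole cycle can be decoded. The probe with
probability $1/M^3$ finishes off small batches.

\section{Potential Function}

We measure how well an algorithm serves a batch as follows.

\begin{definition}
Let $0<\epsilon<1$ and $H\ge3$. An algorithm is
\defn{$(\epsilon,H)$-efficient} if, for every $n\ge0$, the length $T$ of a
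period with a batch of $n$ packets satisfies
\[
\E\exp\!\Big(\frac{(1-\epsilon)T-n}{H}\Big)\le n+2 .
\]
\end{definition}

The inequality always holds for $n=0$. For $n\ge1$ we use a potential
$\Phi\ge0$. Let $\Phi_0$ be its value when the batch activates. The
\defn{excess} of a step of length $\ell$ is
\[
Y=(1-\epsilon)\ell+\Phi_{\rm after}-\Phi_{\rm before}.
\]

\begin{lemma}\label{lem:potential}
Suppose that every step has $\E[e^{Y/H}\mid\text{past}]\le1$, and that
$\Phi_0-n+2\le H\ln(n+2)$. Then the efficiency inequality holds for batches of
size $n$.
\end{lemma}
\begin{proof}
Let $S_k$ be the total length of the first $k$ steps, or of all steps if there
are fewer. Their excesses sum to at least $(1-\epsilon)S_k-\Phi_0$, so
$\E\exp(((1-\epsilon)S_k-\Phi_0)/H)\le1$. Apply monotone convergence, and use
$T=2+\lim_kS_k$.
\end{proof}

From here on, in the analysis of a step, $n$ is the number of active packets and
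$\mu=np$ is the \defn{contention}. For a target contention $\mu_*$ and $n\ge1$,
let
\[
d(n,p)=\Big|\ln\frac{np}{\mu_*}\Big|+\ln n .
\]
The second term ensures that $d$ does not increase when packets leave.
Multiplying $p$ by $e^{\pm x}$ changes $d$ by at most $x$. It decreases $d$ by
exactly $x$ if the move is toward the target and $|\ln(\mu/\mu_*)|\ge x$. Our
two potentials are $0$ when $n=0$, and otherwise are
\begin{align*}
\text{Tuned:}\quad&\Phi=n+\frac{\kappa+1}{a}\,d(n,p),
&&\mu_*=\kappa/e,\\
\text{Anchored:}\quad&\Phi=n+12M^4\min\{n,M^3\}
 +\one[n\ge M^3]\,\frac{8M}{\delta}\,d(n,p),
&&\mu_*=1+3\delta .
\end{align*}
In both, each delivery lowers $\Phi$ by at least $1$.

\section{Throughput Analysis}

\subsection{Tuned Backoff}

\begin{lemma}\label{lem:tuned}
Under either decoding rule, Tuned Backoff is $(\epsilon,H)$-efficient with
$\epsilon=8(\kappa+1)e^{-\kappa/e+a\kappa}$ and $H=3(\kappa+1)/a$.
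\end{lemma}
\begin{proof}
As in~\cite{BGKKM}, an induction shows that when an epoch starts, there has been
no good slot since the last decoding event. Indeed, an epoch with $J$
participants is one silent slot if $J=0$, and is $\kappa$ bad slots if
$J>\kappa$. Otherwise it is a decoding window of exactly $J$ slots.

Call a step an \defn{error} if its regular epoch is silent while
$\mu\ge\mu_*e^{-a}$, or overfull while $\mu\le\mu_*e^{a}$. Neither can happen
when $p\ge1$, since then $1\le J=n\le\mu$ and $\mu_*e^a<\kappa$. When $p<1$, the
first kind has probability at most $e^{-\mu}\le e^{-(1-a)\kappa/e}$. By the
Chernoff bound, the second has probability at most $e^{-\mu}(e\mu/\kappa)^\kappa$.
This is increasing in $\mu<\kappa$, so it is at most $e^{-\kappa/e+a\kappa}$.
Hence an error has probability at most $\beta=2e^{-\kappa/e+a\kappa}$.

A successful step lowers $\Phi$ by at least its length. Any other step has
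length at most $\kappa+1$. It lowers $\Phi$ by at least $\kappa+1$ if it is not
an error, and raises $\Phi$ by at most $\kappa+1$ if it is. So
$Y\le(2\kappa+2)\one[\text{error}]-\epsilon$. Since
$\epsilon=2\beta(2\kappa+2)$,
\[
\E\,e^{Y/(2\kappa+2)}\le\big(1+(e-1)\beta\big)e^{-2\beta}\le1 .
\]
As $H\ge2\kappa+2$, Jensen's inequality gives $\E\,e^{Y/H}\le1$.

A batch of size $n\le\kappa$ has $T\le n+2$, which satisfies the efficiency
inequality directly. For $n>\kappa$ we have $d(n,1)\le2\ln n$, and
Lemma~\ref{lem:potential} applies.
\end{proof}

\subsection{Anchored Backoff}

In this subsection, a probability is \defn{negligible} if it is $O(m^{-3})$.
We first analyze the test and the flush.

\begin{lemma}\label{lem:test}
Consider a step that starts with $n\ge M^3$ packets. Except with negligible
probability, one of the following happens.
\begin{enumerate}
\item[(a)] The first two stages deliver at least $8M$ packets.
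\item[(b)] The test changes $p$, and this lowers $d(n,p)$ by $\delta/2$.
\item[(c)] The scan starts immediately after a decoding event, with
$n'\ge M^3/2$ active packets and with $n'p\in[1+1.5\delta,\,1+5\delta]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Until (a) happens, the current number $n'$ of active packets lies in
$(n-8M,n]$. A probe with probability $p$ is then silent with conditional
probability $(1-p)^{n'}$. This is within $1/M$ of $e^{-\mu}$, because
\[
0\le e^{-n'p}-(1-p)^{n'}\le n'p^2e^{-n'p}\le p,\qquad
0\le e^{-n'p}-e^{-\mu}\le 8Mp\,e^{-n'p}\le 8M/n' .
\]
Apply Azuma's inequality, stopping if (a) happens. Except with probability
$e^{-\Omega(\delta^2R)}$, either (a) holds or $|f-e^{-\mu}|\le\delta/10$. Assume
the latter.

On $[1,1+5\delta]$, the function $e^{-x}$ has slope at most $-1/3$. So $p$ is
raised only if $\mu<1+2.3\delta$, and then the cap $1/(2M)$ is not reached.
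Likewise, $p$ is lowered only if $\mu>1+3.7\delta$. In both cases the move is
toward $\mu_*$ and $|\ln(\mu/\mu_*)|\ge\delta/2$, which gives (b).

If the test passes, then $\mu\in[1+1.7\delta,1+4.3\delta]$. Until (a) happens,
$n'p$ stays in the range stated in (c), and each probe of the flush is a
singleton with probability $n'p(1-p)^{n'-1}\ge1/4$. So, except with probability
$(3/4)^R$, either (a) or (c) holds.
\end{proof}

The next lemma is the heart of the analysis.

\begin{lemma}\label{lem:cycle}
Suppose that the scan starts as in Lemma~\ref{lem:test}(c). There is a random
variable $B\in[0,2M]$ with $\E B\le(\tau+3\delta^2)M$ such that, except with
negligible probability, the cycle delivers some number $N>M$ of packets and
lasts at most $N+B$ slots.
\end{lemma}
\begin{proof}
Let $\mu'=n'p$. A packet joins some cell or group with probability
$\pi\le2Mp$. By Le Cam's inequality~\cite{LeC60}, $\mathrm{Bin}(n',\pi)$ is
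within total variation distance $n'\pi^2=O(1/M)$ of $\Poi(n'\pi)$. We may
therefore couple the sizes of the cells and groups with independent Poisson
variables, so that they agree except with negligible probability. The cells have
mean $\nu=\mu'/m^6$, and the groups have sizes $X_1,\dots,X_M$ of mean $\mu'$.

\smallskip\noindent\textbf{The scan.}
Roll calls are bad slots, since far more than $\kappa$ packets are active. The
cells are disjoint. So an interval of the scan that includes a good cell with
two or more packets has more packets than good slots. It follows that decoding
events occur exactly at the singleton cells, and each delivers only that packet.
The anchors are thus the first $K$ cells of size at least $2$, and none of their
packets is delivered during the scan.

A cell has size at least $2$ with probability at least $m^{-12}/3$. The first
$R/2$ cells therefore include at least $m^4/6\ge2K$ such cells in expectation.
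Except with negligible probability, they include $K$ of them, and the last $R/2$
cells include a singleton. Moreover,
$\Pr[\Poi(\nu)\ge3\mid\Poi(\nu)\ge2]\le\nu$, and $K\nu=O(m^{-3})$. So we may
assume that every anchor is a pair and that the cycle starts immediately after a
decoding event.

\smallskip\noindent\textbf{The group sizes.}
No slot of the cycle is silent. Slot $i$ is good exactly when
$X_i\le\kappa-2$. Let $X_i'=X_i\one[X_i\le\kappa-2]$, and let $B$ be the number
of $i\le(1+8\delta)M$ with $X_i\ge\kappa-1$.

The derivative of $\Pr[\Poi(x)\ge\kappa-1]$ in $x$ is
$\Pr[\Poi(x)=\kappa-2]$. On $[1,1+5\delta]$ this equals
$(1+o(1))\delta/e\le0.4\delta$. Hence $\Pr[X_i\ge\kappa-1]\le\tau+2\delta^2$.
Since $\tau=O(\delta/\kappa)$, we get
\[
\E B\le(1+8\delta)(\tau+2\delta^2)M\le(\tau+3\delta^2)M,\qquad
\E X_i'=\mu'-\mu'\,\Pr[X_i\ge\kappa-2]\ge1+\delta .
\]
By Hoeffding's inequality, the following hold except with negligible
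probability.
\begin{enumerate}
\item[(1)] Every cyclic interval of $s$ indices, with $K<s\le M$, has
$\sum X_i'>s$. (There are at most $M^2$ such intervals. Each fails with
probability at most $e^{-2\delta^2K/\kappa^2}=e^{-2m/\kappa^2}$.)
\item[(2)] $2K+\sum_{i\le M}X_i'\le(1+6\delta)M$.
\item[(3)] At most $\delta M$ groups have size $\kappa-1$ or more.
\end{enumerate}

\noindent\textbf{The cycle.}
Let $N$ be the number of distinct packets in the good slots among the first $M$.
By (1) and (2), $M<N\le(1+6\delta)M$. Consider an interval of $s$ slots of the
cycle that contains $g\ge1$ good slots.
\begin{itemize}
\item If $s\le K$, its good slots have distinct anchors. They contain at least
$2g>g$ packets, so the interval does not qualify.
\item If $K<s\le M$, its good slots have distinct groups. By (1) they contain
more than $s\ge g$ packets, so again the interval does not qualify.
\item If $s>M$, its good slots contain exactly $N$ packets. This is because $K$
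divides $M$, so the schedule has period $M$.
\end{itemize}
Thus no decoding event occurs before the $N$th good slot of the cycle. At that
slot, the interval that starts at the first good slot qualifies. It has $N>M$
good slots and $N$ packets, and no other interval qualifies. By (3), the
$(1+8\delta)M$ scheduled slots include at most $2\delta M$ bad ones, so the
$N$th good slot is reached. This happens within $N+B$ slots.
\end{proof}

\begin{lemma}\label{lem:anchored}
Anchored Backoff is $(\tau+4\delta^2,\,M^9)$-efficient.
\end{lemma}
\begin{proof}
Let $\epsilon=\tau+4\delta^2$ and $H=M^9$. We bound the excess $Y$ of each step
by a variable $Y'$ that has $\E Y'\le-1$ and ranges over an interval of length
at most $12M^4$. Hoeffding's lemma then gives
\[
\E\,e^{Y/H}\le\exp\big(-1/H+18M^8/H^2\big)\le1 .
\]

\noindent\textbf{Case 1: $n<M^3$.}
Take $Y'=3M-12M^4\,\one[\text{some packet is delivered}]$. Unless a roll call
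has already delivered a packet, the first probe is a singleton with probability
$nM^{-3}(1-M^{-3})^{n-1}\ge1/(eM^3)$. So $\E Y'\le3M-12M/e\le-1$.

\smallskip\noindent\textbf{Case 2: $n\ge M^3$.}
The step has length at most $3M$, and changing $p$ raises $\Phi$ by at most
$4M$. So we always have $Y\le7M$. In outcome (a) of Lemma~\ref{lem:test},
$Y\le7M-8M=-M$. In outcome (b), $Y\le3M-4M=-M$. Suppose that outcome (c) occurs
and the conclusion of Lemma~\ref{lem:cycle} holds. Then the step has length
between $M$ and $7R+N+B$, and it lowers $\Phi$ by at least $N$. So
$Y\le7R+B-\epsilon M$.

Put $B=0$ when (c) does not occur, and let $F$ be the union of the exceptional
events in the two lemmas. In all cases,
\[
Y\le Y':=7R+B-\epsilon M+8M\,\one[F],
\]
and $\E Y'\le7R-\delta^2M+O(M/m^3)=-m^{17}+O(m^{16})\le-1$.

\smallskip
Finally, a batch of size $n\ge1$ has
\[
\Phi_0-n+2\le12M^7+2+\frac{8M}{\delta}\big(2\ln n+\ln(4M)\big)\le H\ln(n+2),
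\]
so Lemma~\ref{lem:potential} applies.
\end{proof}

\section{Latency Analysis}

We now pass from a single batch to an infinite execution. The main point is that
periods longer than $w$ are rare at every time.

\begin{lemma}\label{lem:latency}
Let $w\ge2$. Suppose that every $w$ consecutive slots receive at most
$\Lambda=(1-\epsilon)w-(c+7)H\ln w$ packets. Then an $(\epsilon,H)$-efficient
algorithm keeps up at scale $w$.
\end{lemma}
\begin{proof}
Let $C=c+7$. Write $T_i$ for the length of period $i$ and $n_i$ for the size of
its batch. Call period $i$ \defn{long} if $T_i>w$. We first show that any fixed
slot $u$ lies in a long period with probability at most $2w^{4-C}$.

For $s\le u$, let $E_s$ be the following event: slot $s$ is a gate whose batch
has at most $\Lambda$ packets, and every period from that gate through the
period containing $u$ is long. If $u$ lies in a long period, then some $E_s$
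occurs. To see this, go back to the first period in the run of consecutive long
periods. Its batch is empty or arrived during at most $w$ slots.

\smallskip\noindent\textbf{Case 1: $u-s<w^2$.}
The period starting at $s$ must be long. By efficiency and Markov's inequality,
\[
\Pr[E_s]\le(\Lambda+2)\,e^{-((1-\epsilon)w-\Lambda)/H}\le w^{2-C}.
\]
These values of $s$ contribute at most $w^{4-C}$ in total.

\smallskip\noindent\textbf{Case 2: $u-s\ge w^2$.}
Condition on the history through slot $s$, and suppose that $s=g_j$. Later
arrivals do not affect how a batch is served, so
\[
Z_k=\prod_{i=j}^{j+k-1}\frac{\exp\big(((1-\epsilon)T_i-n_i)/H\big)}{n_i+2}
\]
is a nonnegative supermartingale with $Z_0=1$. Suppose that $E_s$ occurs and
involves $k$ periods, of total length $S$. Then $S>u-s\ge w^2$ and $k\le S/w$.
All the batches except the first arrive during the first $k-1$ of these periods.
Those periods last fewer than $S-w$ slots, so
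\[
\sum_in_i\le\Lambda+\Lambda S/w\le2S .
\]
By concavity, and because $x\ln(2+2S/x)$ is increasing in $x$,
\[
\sum_i\ln(n_i+2)\le k\ln(2+2S/k)\le(S/w)\ln(2+2w)\le3(S/w)\ln w .
\]
Also $\Lambda/H\le w\le S/w\le2(S/w)\ln w$. Combining these bounds gives
$\ln Z_k\ge(C-5)(S/w)\ln w$. By the maximal inequality for nonnegative
supermartingales, $\Pr[E_s]\le w^{-(C-5)(u-s)/w}$. As $C\ge8$, these values of
$s$ contribute at most
\[
w\sum_{r\ge w}w^{-(C-5)r}\le2w^{11-2C}\le w^{4-C}.
\]

Now fix a slot $t$. With probability at least $1-4w^{4-C}\ge1-w^{-c}$, neither
$t$ nor $t+w$ lies in a long period. Then the period containing $t$ is not long.
Neither is the next period, since otherwise it would contain $t+w$. Every packet
that arrives by slot $t$ is delivered by the end of that next period, and hence
before slot $t+2w$. This proves (ii). For (i), apply the same statement to
$t-2w$ when $t>2w$, and note that at most $2w$ packets arrive in any $2w$ slots.
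\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and Theorem~\ref{thm:short}]
For Anchored Backoff we have $H=m^{171}$. So $(c+7)H\ln w\le\delta^2w$ whenever
$w\ge(\kappa!)^{200}$. Now apply Lemmas~\ref{lem:anchored}
and~\ref{lem:latency}.

For Tuned Backoff, take $a=\kappa^{-1/2}$ in Lemma~\ref{lem:tuned}. Then
$\epsilon\le e^{-\kappa/e+2\sqrt\kappa}$ and $H\le4\kappa^{3/2}$, and
Lemma~\ref{lem:latency} applies.
\end{proof}

Taking $a=1/\kappa$ instead gives $\epsilon=O(\kappa e^{-\kappa/e})$ and
$H=O(\kappa^2)$. This loss is within a factor $O(\kappa^{5/2})$ of the bound in
Theorem~\ref{thm:limits}(a) for $L=\kappa$.

\section{Limits on Throughput}

The bounds in this section hold even if the packets know $w$ and have a global
clock and shared randomness. We fix the shared random bits throughout.

Consider \defn{Poisson arrivals}, in which the numbers of packets arriving in
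the different slots are independent Poisson variables with arbitrary finite
means. Within the first $t$ slots, let $\Delta$ be the number of packets
delivered and let $D$ be the number of decoding events. Put $V=t-\Delta$. A slot
is \defn{wasted} unless it is a good slot of a decoding window that ends by time
$t$. At most $V$ slots are wasted.

\begin{lemma}\label{lem:adversary}
Suppose that $\E V\ge\omega t$ for all Poisson arrivals and all
$t\ge t_*(\kappa)$, for every protocol in some class. Then no protocol in that
class sustains a rate $\lambda>1-\omega$.
\end{lemma}
\begin{proof}
Choose $\lambda'$ with $1-\omega<\lambda'<\lambda$. At the start of each of $w$
consecutive blocks of $w$ slots, inject $\Poi(\lambda'w)$ packets, truncated at
$\lfloor\lambda w\rfloor$. This adversary respects the rate $\lambda$.
Truncation occurs with probability at most $we^{-\Omega(w)}$. So the expected
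backlog after $w^2$ slots is at least $(\lambda'-1+\omega)w^2-o(1)$. The backlog
never exceeds $\lambda w^2$, so it is $\Omega(w^2)$ with probability
$\Omega(1)$ as $w\to\infty$.
\end{proof}

\subsection{The cost of opening a window}

Identify a packet with the point consisting of its arrival slot and its private
random string, viewed as an element of $[0,1]$. The packets then form a Poisson
process with nonatomic intensity. The \defn{record} of an execution lists the
type of each slot (silent, good, or bad) and the endpoints of the decoding
windows. By induction, a point and the record determine what a packet at that
point has heard, when it has broadcast, and whether it has been delivered. So
the record before slot $u$ determines a set $Q_u$ of points, and the packets
that broadcast in slot $u$ are exactly those in $Q_u$.

We expose the Poisson process gradually. In slot $u$, a genie sweeps through the
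unexplored part of $Q_u$ in a fixed order and \defn{reveals} the packets it
finds. It stops when it has found $\kappa+1$ packets or has explored all of
$Q_u$. This determines the type of the slot and, if the slot is good, its
packets. The genie's findings therefore determine the record. Given those
findings, the process on the unexplored region is still Poisson.

Just before slot $u$, let $r_u$ be the number of revealed packets in $Q_u$, and
let $\mu_u$ be the intensity of the unexplored part of $Q_u$. Conditioned on the
past, the number of packets in slot $u$ is distributed as $r_u+\Poi(\mu_u)$.
Let $t_0$ be the number of slots $u\le t$ with $r_u=0$.

Set $q=e^{-\kappa/e}/(15\sqrt\kappa)$. For every $x\ge0$,
\begin{equation}\label{eq:q}
\Pr[\Poi(x)=0]+\Pr[\Poi(x)>\kappa]\ge q .
\end{equation}
For $x\le\kappa/e$ the first term suffices. For larger $x$, the second term is
at least $\Pr[\Poi(\kappa/e)=\kappa+1]$. This is at least $q$, by
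$\kappa!\le e\sqrt\kappa\,(\kappa/e)^\kappa$.

\begin{lemma}\label{lem:open}
Under either decoding rule, $D\le t_0+(\kappa+1)V$ and $\E D\le2\,\E V/q$.
\end{lemma}
\begin{proof}
Consider the first slot $u$ of a decoding window. If $r_u=0$, charge the window
to $u$. Otherwise, charge it to a packet in slot $u$ that was revealed in an
earlier slot $v$. This packet is delivered by the window, so it is charged only
once. Slot $v$ is wasted, since otherwise an earlier window would have delivered
the packet. Each wasted slot reveals at most $\kappa+1$ packets, which proves
the first bound.

By \eqref{eq:q}, a slot with $r_u=0$ is silent or bad with conditional
probability at least $q$. So $q\,\E t_0\le\E V$. The second bound follows
because $\kappa+1\le1/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(a)]
We have $t-\E V=\E\Delta\le L\,\E D\le2L\,\E V/q$. Hence $\E V\ge qt/(3L)$, and
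Lemma~\ref{lem:adversary} applies.
\end{proof}

\subsection{Bounding the capacity}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $\varphi(x)=\Pr[\Poi(x)\ge\kappa-1]$. Its derivative
$\Pr[\Poi(x)=\kappa-2]$ is increasing on $[0,2]$, so $\varphi$ is convex there.
We have $\varphi(1)=\tau$ and $\gamma:=\varphi'(1)=\delta/e\le\kappa\tau$.
Define
\[
\psi_u=\tau+\gamma\big(\min\{\mu_u,\kappa+1\}-1\big)\le(1+\kappa^2)\tau .
\]
Every delivered packet has been revealed, and slot $u$ reveals at most
$\min\{\mu_u,\kappa+1\}$ packets in conditional expectation. Therefore
\begin{equation}\label{eq:psi}
\sum_{u\le t}\E\psi_u\ge\tau t+\gamma(\E\Delta-t)=\tau t-\gamma\,\E V .
\end{equation}
Let $\rho_u$ be the conditional probability that slot $u$ is silent or bad, so
that $\sum_{u\le t}\E\rho_u\le\E V$. We compare $\rho_u$ with $\psi_u$ in four
cases.
\begin{enumerate}
\item If $r_u=0$, then $\rho_u\ge q\ge\psi_u+q/2$, by \eqref{eq:q}.
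\item If $r_u\ge1$ and $\mu_u>2$, then
$\rho_u\ge e^{-2}2^{\kappa+1}/(\kappa+1)!\ge(1+\kappa^2)\tau\ge\psi_u$.
\item If $r_u\ge2$ and $\mu_u\le2$, then $\rho_u\ge\varphi(\mu_u)\ge\psi_u$, by
convexity.
\item If $r_u=1$ and $\mu_u\le2$, then $\rho_u\ge0\ge\psi_u-(\kappa+1)\tau$.
\end{enumerate}
Let $t_1$ be the number of slots in the fourth case. Each of them is a
singleton, and so causes a decoding event, with conditional probability at least
$e^{-2}$. By Lemma~\ref{lem:open},
\[
\E t_1\le e^2\,\E D\le e^2\big(\E t_0+(\kappa+1)\E V\big).
\]
Summing over all slots and using \eqref{eq:psi}, we get
\[
\E V\ge\tau t-\gamma\,\E V+\frac q2\,\E t_0
-e^2(\kappa+1)\tau\big(\E t_0+(\kappa+1)\E V\big).
\]
The total coefficient of $\E t_0$ is positive, because $\tau$ is factorially
small and $q$ is only exponentially small. So, with
$x=\gamma+e^2(\kappa+1)^2\tau$,
\[
\E V\ge\frac{\tau t}{1+x}\ge(\tau-\tau x)\,t .
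\]
Since $\tau=(1+o(1))\delta/(e\kappa)$, we have
$\tau x=(1+o(1))\delta^2\le2\delta^2$. Lemma~\ref{lem:adversary} completes the
proof.
\end{proof}

\subsection{The matching rule}

We use Finner's inequality~\cite{Fin92}. Let $f_1,f_2,\dots$ be finitely many
nonnegative functions of a family of independent variables, where each variable
is an argument of at most $b$ of the functions. Then
$\E\prod_uf_u\le\prod_u(\E f_u^{\,b})^{1/b}$.

\begin{proof}[Proof of Theorem~\ref{thm:limits}(b)]
Let $\eta=q^3/\kappa^3$, which is at least $e^{-3\kappa/e}/\kappa^5$. By
Lemma~\ref{lem:adversary}, it suffices to show that $\E V\ge\eta t$ for all $t$
that are large in terms of $\kappa$. Suppose that $\E V<\eta t$, and put
$\xi=8\eta/q$. By Lemma~\ref{lem:open} and Markov's inequality, with probability
at least $1/2$,
\begin{equation}\label{eq:typical}
V\le4\eta t\quad\text{and}\quad D\le\xi t .
\end{equation}
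A record is specified by four sets of slots: the silent slots, the bad slots,
the first slots of windows, and the last slots of windows. Under
\eqref{eq:typical}, each has size at most $\xi t$. As $\ln(1/\xi)=O(\kappa)$,
the number of such records is at most
\[
(e/\xi)^{4\xi t}=\exp\big(O(q^2t/\kappa^2)\big).
\]

Fix one such record. It fixes the sets $Q_u$ and the set $\mathcal G$ of good
slots, where $|\mathcal G|\ge t/2$. Let $b=\lceil16\kappa/q\rceil$. Call a point
\defn{light} if it lies in at most $b$ of the sets $Q_u$ with $u\in\mathcal G$,
and \defn{heavy} otherwise. For $u\in\mathcal G$, let $I_u$ indicate that the
number of light packets in $Q_u$ is $0$ or exceeds $\kappa$. These are functions
of the Poisson process, and we do not condition on the record.

Suppose that this record occurs and that \eqref{eq:typical} holds. The good
slots hold at most $\kappa t$ broadcasts, so at most $\kappa t/b$ packets are
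heavy. A good slot with $I_u=1$ contains only heavy packets. In the matchings of
the decoding windows, such a slot is either matched to a heavy packet or is one
of the $V$ unmatched slots. Hence
\begin{equation}\label{eq:few}
\sum_{u\in\mathcal G}I_u\le\frac{\kappa t}{b}+4\eta t\le\frac{qt}{8}
\le\frac{q|\mathcal G|}{4}.
\end{equation}

On the other hand, $\Pr[I_u=1]\ge q$ by \eqref{eq:q}. Partition the light points
according to which of the sets $Q_u$, $u\in\mathcal G$, contain them. The
numbers of packets in the parts are independent, and each affects at most $b$ of
the indicators. Finner's inequality gives
\[
\E\exp\Big(-\frac1b\sum_{u\in\mathcal G}I_u\Big)
\le\prod_{u\in\mathcal G}\big(\E e^{-I_u}\big)^{1/b}
\le\exp\Big(-\frac{(1-1/e)\,q\,|\mathcal G|}{b}\Big).
\]
By Markov's inequality, \eqref{eq:few} has probability at most
$\exp(-(3/4-1/e)\,q|\mathcal G|/b)=\exp(-\Omega(q^2t/\kappa))$. A union bound
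over the records now shows that \eqref{eq:typical} has probability less than
$1/2$ when $t$ is large. This is a contradiction.
\end{proof}

\end{document}
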